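# A short proof of the Dykema–Redelmeier theorem on amalgamated free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dykema and Redelmeier proved that a free product of hyperfinite tracial von Neumann algebras, amalgamated over a finite-dimensional algebra $D$, is the direct sum of a hyperfinite algebra and finitely many interpolated free group factors, with the expected free dimension. We give a short proof by showing that every amalgamated free product over $D$ can be assembled from at most $3\dim Z(D)$ ordinary free products. The reduction involves no approximation and rests on a lemma that cuts a free partial isometry in two. It also proves their closure theorem.

## 1. Introduction

An *algebra* is a von Neumann algebra with separable predual and a faithful normal finite trace $\tau$, **not necessarily normalized**. Corners carry the restricted trace, and direct sums carry the sum of the traces. Isomorphisms and conditional expectations preserve traces. If $P$ and $Q$ both have total trace $t$, we give $P*Q$ total trace $t$. A projection is *full* if its central support is $1$, and $\sim$ denotes Murray–von Neumann equivalence.

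Write $M\in\mathcal R(r)$ if there is a decomposition
$$
M\cong H\oplus\bigoplus_{i=1}^{n}F_i\oplus\bigoplus_{j\in J}M_{n_j}(\mathbb C)
\qquad\text{with}\qquad
r=\sum_{i=1}^n\tau(1_{F_i})^2(s_i-1)-\sum_{j\in J}\alpha_j^2 .
$$
Here $H$ is diffuse hyperfinite or zero, $0\le n<\infty$, and $J$ is countable. Each $F_i$ is an interpolated free group factor $L(\mathbb F_{s_i})$ with $1<s_i\le\infty$, and $\alpha_j$ is the trace of a minimal projection of $M_{n_j}(\mathbb C)$.

The number $r$ is Redelmeier's regulated dimension [Re]. When $\tau(1)=1$, the statement $M\in\mathcal R(r)$ says that $M$ lies in the class $\mathcal R_2$ of [DR] and that $\operatorname{fdim}M=1+r$ in the sense used there. As in [DR], we do not assume that $M$ determines $r$. The proof is independent of the recently announced isomorphism of the free group factors [O].

**Theorem 1** (Dykema–Redelmeier). *Let $A\in\mathcal R(a)$ and $B\in\mathcal R(b)$. Let $D=\bigoplus_{k=1}^m M_{n_k}(\mathbb C)$ be a common unital subalgebra on which the traces agree, and let $t_k$ be the trace of a minimal projection in its $k$-th summand. Then*
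$$A*_DB\in\mathcal R\Big(a+b+\sum_{k=1}^m t_k^2\Big).$$

For normalized traces, $\operatorname{fdim}D=1-\sum t_k^2$. So the theorem says that $A*_DB$ is the direct sum of a hyperfinite algebra and finitely many interpolated free group factors, and that
$$\operatorname{fdim}(A*_DB)=\operatorname{fdim}A+\operatorname{fdim}B-\operatorname{fdim}D .$$
For hyperfinite $A$ and $B$ this is the main theorem of [DR] (Theorem 4.2), without its connectedness hypothesis. The general case is their closure theorem (Theorem 4.5).

### Previous work

Dykema treated $D=\mathbb C$ in [D93], multimatrix algebras in [D95], and a subclass of $\mathcal R_2$ in [D11]. When $A$ or $B$ is a II$_1$ factor, he also reduced $A*_DB$ to ordinary free products [D11, Theorem 2.1].

The proof in [DR] constructs finite-dimensional approximations containing $D$ and factors their inclusions into simple steps. It then reopens the algorithm of [D95] to follow every summand through the approximations, and passes to the limit using standard embeddings. The semifinite extension [Re] builds on that proof. I know of no other proof of the full theorem.

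### What is new

We reduce $A*_DB$ to ordinary free products for *arbitrary* $A$ and $B$. The new step is the cutting lemma (Lemma 5). Together with comparison of projections, it replaces the whole approximation argument of [DR] and the algorithm of [D95]. No result of either paper is used.

### Results quoted

Besides the construction of amalgamated free products and standard von Neumann algebra theory, we use three classical facts.

**(R) Rescaling** [D94, Ra]. We have $L(\mathbb F_s)_\gamma\cong L(\mathbb F_{1+(s-1)/\gamma^2})$ for $0<\gamma<\infty$. Consequently, *if $p\in M$ is full, then $M\in\mathcal R(r)$ if and only if $pMp\in\mathcal R(r)$.*

Indeed, $z\mapsto zp$ matches the central projections of the two algebras. This matching preserves hyperfiniteness, diffuseness, the numbers $\alpha_j$, and the numbers $\tau(1_{F_i})^2(s_i-1)$. It is also clear from the definition that $r$ adds over direct sums and splits additively along central projections.

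**(P) Two projections** (Voiculescu; see [D93, Theorem 1.1]). *Free projections $p,q$ of equal trace are equivalent.* Indeed, they satisfy $p\wedge(1-q)=(1-p)\wedge q=0$, so the polar part of $qp$ goes from $p$ to $q$.

**(S) Ordinary free products** [D93]. *If $P\in\mathcal R(a)$ and $Q\in\mathcal R(b)$ both have total trace $t$, then $P*Q\in\mathcal R(a+b+t^2)$. If $\dim P\ge2$ and $\dim Q\ge3$, then $P*Q$ is an interpolated free group factor plus a finite-dimensional summand, possibly zero.*

For $\dim P\ge2$ and $\dim Q\ge3$, this is stated in [D11, Theorem 3.2 and the paragraph following it]. The case $\dim P=\dim Q=2$ is [D93, Theorem 1.1], and the case where one algebra is $\mathbb C$ is trivial.

We do not reprove (S), whose proof uses inductive limits in the unamalgamated setting. It is, however, less than what [DR] already quotes. That paper uses [D95, Lemma 4.2], restated in [Re, §2.2], which computes $N*_{\mathbb C^2}M_2(\mathbb C)$. The special case $N=P\oplus Q$ of that algebra is $M_2(P*Q)$.

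## 2. Adjoining free partial isometries

The following construction is a version of Ueda's HNN extension [U1] for partial isometries. Its ring-theoretic ancestor is Bergman's adjunction of a universal isomorphism between projective modules [B]. We prove everything we need about it.

An *edge* $e\to f$ of an algebra $N$ is an ordered pair of nonzero projections of $N$ with equal trace. Let $E=(e_i\to f_i)_i$ be a finite family of edges. Suppose that an algebra containing $N$ unitally has elements $v_i$ with
$$v_i^*v_i=e_i,\qquad v_iv_i^*=f_i .$$
A *word* is an expression $x_0y_1x_1\cdots y_nx_n$ with $n\ge1$, *coefficients* $x_j\in N$, and *letters* $y_j$ among the $v_i$ and $v_i^*$. It is *reduced* if

- $\tau(f_ix)=0$ for each coefficient $x$ occurring in a position $v_i^*\,x\,v_i$, and
- $\tau(e_ix)=0$ for each coefficient $x$ occurring in a position $v_i\,x\,v_i^*$.

The $v_i$ are *free over $N$* if all reduced words have trace zero. In that case we write
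$$N\langle E\rangle=W^*(N,(v_i)_i).$$
Since $x_0$ is unrestricted, reduced words are then orthogonal to $N$.

**Uniqueness.** Suppose a word fails to be reduced at $v_i^*xv_i$. Write $x=(x-\lambda f_i)+\lambda f_i$ with $\lambda=\tau(f_ix)/\tau(f_i)$. The first term repairs that position. The second shortens the word, because $v_i^*f_iv_i=e_i$. Positions $v_ixv_i^*$ are treated in the same way.

By induction, the trace of every word is determined by $N$ and $E$. Hence $N\langle E\rangle$ is unique up to an isomorphism fixing $N$, and we write such isomorphisms as equalities. Existence is checked after the next lemma, whose proof only turns given free families into new ones.

**Lemma 2.**

*(a) (Order) If $E,E'$ are families of edges of $N$, then $N\langle E\rangle\langle E'\rangle=N\langle E,E'\rangle$. So edges can be adjoined one at a time, in any order.*

*(b) (Sliding) If $e\sim e'$ and $f\sim f'$ in $N$, then $N\langle e\to f\rangle=N\langle e'\to f'\rangle$.*

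*(c) (Corners) Let $M=N\langle E\rangle$. Suppose all endpoints of $E$ lie under a projection $p\in N$, with central support $z$ in $N$. Then $pMp=(pNp)\langle E\rangle$, the central support of $p$ in $M$ is also $z$, and $(1-z)M=(1-z)N$.*

*Proof.* (a) In $N\langle E\rangle\langle E'\rangle$, take a reduced word over $N$ in the letters of both families. If it has no $E'$-letter, its trace is zero. Otherwise regard it as a word in the $E'$-letters with coefficients in $N\langle E\rangle$. Each new coefficient is either an old coefficient in its old position, or a reduced word in the $E$-letters and hence orthogonal to $N$. So the word is reduced over $N\langle E\rangle$ and has trace zero.

(b) Choose partial isometries $g,h\in N$, with $g$ from $e'$ to $e$ and $h$ from $f$ to $f'$. If $v$ is the adjoined partial isometry, then $v'=hvg$ goes from $e'$ to $f'$, and $v=h^*v'g^*$. We have
$$\tau(fh^*xh)=\tau(f'x),\qquad \tau(egxg^*)=\tau(e'x).$$
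So every reduced word in $v'$ is a reduced word in $v$.

(c) Since $v_i=pv_ip$, compressing a word by $p$ gives a word with coefficients in $pNp$. Thus $pNp$ and the $v_i$ generate $pMp$. Words reduced over $pNp$ are reduced over $N$, which gives the first claim. The other two follow from $zv_i=v_i=v_iz$. ∎

**Existence.** By (a), it suffices to adjoin one edge $e\to f$. By (b) and (c), we may replace $N$ by $M_2(N)$ and $f$ by an equivalent projection, and so assume $ef=0$. Put $g=1-e-f$ and $D_0=\mathbb Ce+\mathbb Cf+\mathbb Cg$. Form
$$N*_{D_0}\big(M_2(\mathbb C)\oplus\mathbb Cg\big),$$
where $e,f$ are the diagonal matrix units of $M_2(\mathbb C)$. Let $v$ be the matrix unit from $e$ to $f$.

In a reduced word, compress each inner coefficient by the supports of the adjacent letters. It then lies in $eNf$ or $fNe$, or is a trace-zero element of $eNe$ or $fNf$. So it has zero expectation onto $D_0$, as do $v$ and $v^*$. After splitting $x_0$ and $x_n$ into their parts in $D_0$ and orthogonal to $D_0$, freeness shows that the word has trace zero.

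## 3. Edges and free products

The next lemma is a form of Ueda's observation that amalgamated free products are corners of HNN extensions [U2].

**Lemma 3.** *Let $D$ be a common finite-dimensional unital subalgebra of algebras $A$ and $B$, with matrix units $d^k_{ij}$ $(1\le k\le m)$. Put*
$$L=(A\oplus B)\big\langle\,(d^k_{11},0)\to(0,d^k_{11}) : 1\le k\le m\,\big\rangle .$$
*Then $1_A$ is full in $L$, and $1_AL1_A\cong A*_DB$.*

*Proof.* Let $v_1,\dots,v_m$ be the adjoined partial isometries, and set
$$V=\sum_{k,i}(0,d^k_{i1})\,v_k\,(d^k_{1i},0).$$
Then $V^*V=1_A$, $VV^*=1_B$, and $V^*(0,d)V=(d,0)$ for $d\in D$. In particular $1_A$ is full.

Since $v_k=V\cdot(d^k_{11},0)$, the algebra $L$ is generated by $A$, $B$ and $V$. Write these generators as $2\times2$ matrices using the matrix units $1_A,V,V^*,1_B$. This shows that $1_AL1_A$ is generated by $A$ and $V^*BV$, which contain the same copy of $D$.

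To prove freeness over $D$, take an alternating product of elements of $A$ and $V^*BV$, each orthogonal to $D$. It suffices to show that its trace is zero, because any $d\in D$ can be absorbed into the first factor. This is clear for a single factor.

For a longer product, expand every $V$ and $V^*$. We obtain a sum of words whose inner coefficients have the form $dxd'$, where $d,d'\in D$ and $x$ is an element of $A$ or $B$ orthogonal to $D$. Such coefficients are orthogonal to $D\oplus D$. So these words are reduced and have trace zero. ∎

Two kinds of edge produce ordinary free products.

**Lemma 4.** *Let $M=N\langle e\to f\rangle$, with adjoined partial isometry $v$.*

*(a) If $eNf=0$, then $eMe$ is the free product of its subalgebras $eNe$ and $v^*(fNf)v\cong fNf$.*

*(b) If $e=f$, then $eMe\cong eNe*L(\mathbb Z)$.*

*Proof.* (a) By Lemma 2(c), we may assume $e+f=1$. Then $N=eNe\oplus fNf$. Apply the proof of Lemma 3 with $D=\mathbb C$, where $V=v$.

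(b) By Lemma 2(c), we may assume $e=1$. An alternating product of nonzero powers of $v$ and trace-zero elements of $N$ is a reduced word, provided a power of $v$ occurs. So $v$ is a Haar unitary free from $N$. ∎

## 4. Cutting an edge

A unitary from $\mathcal H_0\oplus\mathcal H_1$ to $\mathcal K_0\oplus\mathcal K_1$ is specified by three pieces of data: the preimage of $\mathcal K_0$, and two smaller unitaries. The next lemma is the free analogue.

**Lemma 5** (Cutting). *Let $e=e_0+e_1$ and $f=f_0+f_1$ be orthogonal sums of projections in $N$, with $\tau(e_i)=\tau(f_i)>0$. Let $C=\mathbb Cc_0\oplus\mathbb Cc_1$, with $\tau(c_i)=\tau(e_i)$ and unit $c=c_0+c_1$. Then $N\langle e\to f\rangle$ is isomorphic to a full corner of*
$$(N\oplus C)\langle\, e_0\to f_0,\ e_1\to f_1,\ e\to c\,\rangle. \tag{1}$$

*Proof.* We compute the algebra
$$L=(N\oplus C)\langle\, c_0\to f_0,\ c_1\to f_1,\ e\to c\,\rangle$$
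in two orders, as Lemma 2(a) allows.

*First order.* Let $K=(N\oplus C)\langle c_0\to f_0,\ c_1\to f_1\rangle$, with adjoined partial isometries $w_0,w_1$. Then $w=w_0+w_1$ is a partial isometry from $c$ to $f$. Since $w_i=f_iw$ and $c_i=w^*f_iw$, the algebra $K$ is generated by $N$ and $w$.

We have $w=1_Nw$, $wN=0$ and $ww^*\in N$. So $N+Nw+w^*N+w^*Nw$ is a dense $*$-subalgebra of $K$, and $1_NK1_N=N$. Also $1_N$ is full in $K$, because $1-1_N=c\sim f\le1_N$. Sliding $c$ to $f$ gives
$$L=K\langle e\to c\rangle=K\langle e\to f\rangle .$$
By Lemma 2(c), $1_N$ is full in $L$ and $1_NL1_N=N\langle e\to f\rangle$.

*Second order.* Let $K'=(N\oplus C)\langle e\to c\rangle$, with adjoined partial isometry $u$. By Lemma 4(a), the projections $e_i$ and $u^*c_iu$ are free in $eK'e$. They have equal trace, so (P) gives $e_i\sim u^*c_iu\sim c_i$ in $K'$, for $i=0,1$. Sliding one edge at a time gives
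$$L=K'\langle c_0\to f_0,\ c_1\to f_1\rangle=K'\langle e_0\to f_0,\ e_1\to f_1\rangle .$$
By Lemma 2(a), this is the algebra (1). ∎

## 5. Proof of the theorem

**Proposition 6.** *If $N\in\mathcal R(r)$, then $N\langle e\to f\rangle\in\mathcal R(r+\tau(e)^2)$ for every edge $e\to f$ of $N$.*

*Proof.* Put $M=N\langle e\to f\rangle$.

*Step 1: the cases $eNf=0$ and $e\sim f$.* In the first case put $p=e+f$, so that $pNp=eNe\oplus fNf$. In the second, slide so that $e=f$, and put $p=e$. Let $z$ be the central support of $p$ in $N$. By (R), we can write $r=r'+r''$ with
$$pNp\in\mathcal R(r'),\qquad (1-z)N\in\mathcal R(r'').$$

By Lemma 4, $eMe$ is $eNe*fNf$ in the first case and $eNe*L(\mathbb Z)$ in the second. Since $L(\mathbb Z)\in\mathcal R(0)$, (S) gives $eMe\in\mathcal R(r'+\tau(e)^2)$ in both cases.

As $e\sim f$ in $M$, Lemma 2(c) shows that $e$ is full in $zM$ and that $M=zM\oplus(1-z)N$. By (R), $M\in\mathcal R(r+\tau(e)^2)$.

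*Step 2: the general case.* By comparison of projections, there are orthogonal decompositions
$$e=e_0+e_1,\qquad f=f_0+f_1,\qquad\text{with}\quad e_0\sim f_0,\quad e_1Nf_1=0 .$$
To obtain them, take a maximal partial isometry of $N$ from a subprojection of $e$ to a subprojection of $f$. Put $\lambda_i=\tau(e_i)=\tau(f_i)$. If $\lambda_0$ or $\lambda_1$ is zero, Step 1 applies.

Otherwise we use Lemma 5. Start from
$$N\oplus C\in\mathcal R(r-\lambda_0^2-\lambda_1^2)$$
and adjoin the edges of (1) in the following order. Step 1 applies each time.

1. Adjoin $e_1\to f_1$. We have $e_1(N\oplus C)f_1=0$, and this edge adds $\lambda_1^2$.
2. Adjoin $e_0\to f_0$. Its endpoints are equivalent, and it adds $\lambda_0^2$.
3. Adjoin $e\to c$. The first two edges lie under $1_N$, so $c$ is still central by Lemma 2(c). Hence $exc=0$ for all $x$ in the algebra built so far. This edge adds $\tau(e)^2$.

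So the algebra (1) lies in $\mathcal R(r+\tau(e)^2)$. By (R), so does its full corner $M$. ∎

**Proof of Theorem 1.** We have $A\oplus B\in\mathcal R(a+b)$. The algebra $L$ of Lemma 3 is obtained from it by adjoining $m$ edges, whose endpoints have traces $t_1,\dots,t_m$. By Lemma 2(a) and Proposition 6, $L\in\mathcal R(a+b+\sum_kt_k^2)$. By (R), the same holds for its full corner $A*_DB$. ∎

## 6. Two complements

Neither of the following is needed for the proof above.

### The reduction holds for all algebras

Lemmas 2–5 make no assumption on the algebras involved, and Section 5 forms at most three ordinary free products for each summand of $D$. Reading Section 5 with the numbers omitted proves the following.

**Corollary 7.** *Let $\mathcal C$ be a class of algebras containing $\mathbb C$ and $L(\mathbb Z)$ with every total trace. Suppose $\mathcal C$ is closed under isomorphisms, corners, finite direct sums, ordinary free products, and passage from a full corner to the whole algebra. Then $\mathcal C$ is closed under free products amalgamated over finite-dimensional subalgebras.*

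### Only the hyperfinite case of (S) is essential

When $A$ and $B$ are hyperfinite, Section 5 uses (S) only with $a,b<\infty$. This follows from the case of hyperfinite $P$ and $Q$, the main theorem of [D93], together with the formulas
$$R*L(\mathbb Z)\cong L(\mathbb F_2),\qquad L(\mathbb F_s)*L(\mathbb Z)\cong L(\mathbb F_{s+1})$$
of [D93, D94]. Here $R$ is the hyperfinite II$_1$ factor.

To see this, call an edge $p\to p$ a *loop*. Let $F\in\mathcal R(r)$ be $R$ or an interpolated free group factor. By Lemma 4(b), (R) and the two formulas, $F\langle p\to p\rangle$ is an interpolated free group factor in $\mathcal R(r+\tau(p)^2)$. In particular, every $L(\mathbb F_s)$ with $s<\infty$ is obtained from $R$ by adjoining finitely many loops.

Let $P_0\in\mathcal R(a_0)$ and $Q_0\in\mathcal R(b_0)$ be the hyperfinite algebras obtained from $P$ and $Q$ by replacing each interpolated free group factor summand by $R$. Then $P\oplus Q\cong(P_0\oplus Q_0)\langle\Lambda\rangle$ for a finite family $\Lambda$ of loops in these copies of $R$, with $\sum_\Lambda\tau(p)^2=a+b-a_0-b_0$. We may assume that $\Lambda$ is nonempty and that $P,Q\neq\mathbb C$.

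Put $K=(P_0\oplus Q_0)\langle1_{P_0}\to1_{Q_0}\rangle$. By Lemmas 2(a) and 3, $P*Q$ is a full corner of $K\langle\Lambda\rangle$, and $P_0*Q_0$ is a full corner of $K$. So $K\in\mathcal R(a_0+b_0+t^2)$, and $K$ is an interpolated free group factor $F$ plus a finite-dimensional summand.

The copies of $R$ lie in $F$, since $R$ has no nonzero finite-dimensional representation. Adjoining the loops to $F$ one at a time gives $K\langle\Lambda\rangle\in\mathcal R(a+b+t^2)$, and (S) follows from (R).
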